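\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}
\newcommand{\bM}{\mathbb M}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\calD}{\mathcal D}
\newcommand{\calO}{\mathcal O}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\frakY}{\mathfrak Y}
\newcommand{\wtx}{\widetilde{\mathfrak X}}
\newcommand{\wty}{\widetilde{\mathfrak Y}}
\newcommand{\wtr}{\widetilde{\mathcal R}}
\newcommand{\Ct}{\widetilde{\mathbb C}}
\newcommand{\OB}{\mathcal O\mathbb B^{\dagger}}
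\newcommand{\Ainf}{\mathbb A_{\mathrm{inf}}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\rR}{\mathrm R}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\zV}{\langle V\rangle}

\begin{document}

\title[Riemann--Hilbert over Robba rings: a short proof]{A short proof of the $p$-adic Riemann--Hilbert correspondence over Robba rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liu, Wang, Yu and Zhu showed that, for a liftable semi-stable formal scheme, small local systems with coefficients in a relative Robba ring are equivalent to small flat logarithmic connections, compatibly with cohomology. We give a short proof of their theorem. An explicit idempotent takes the place of the decompletion theorem, and both directions of the correspondence come from one first-order recursion. The only cohomology to be computed is that of the period sheaf itself. The argument applies to every prime, including $p=2$.
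\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a new proof of the main theorem of \cite{CLWYZ}, in the generality in which it is stated there. We rely on basic properties of perfectoid spaces and of relative Robba rings, which are recalled in \S\ref{sec:setup}. No result of \cite{CLWYZ}, no decompletion theorem and no case of the $p$-adic Simpson correspondence is used.

\subsection{Background}

Faltings \cite{Fal} matched small generalized representations with small Higgs bundles. Abbes--Gros--Tsuji \cite{AGT} and Wang \cite{Wan} realized this equivalence by means of overconvergent period sheaves. Over $\bB_{\mathrm{dR}}^+$, Higgs fields deform to connections, and one obtains Riemann--Hilbert functors and correspondences; see \cite{Sch,LZ,DLLZ} in the arithmetic setting and \cite{LMNQW} in the geometric one. These results concern the formal neighborhood of one point of the Fargues--Fontaine curve. Chen, Liu, Wang, Yu and Zhu \cite{CLWYZ} extended the small correspondence from this formal neighborhood to a closed annulus.

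\subsection{Main result}

Let $C$ be a complete algebraically closed extension of $\bQ_p$ and $Z=\Spa(A,A^+)$ an affinoid perfectoid space over $C$. Fix a semi-stable formal scheme $\frakX$ over $A^+$ and a lifting $\wtx$ over $\Ainf(Z)$. Write $X$ for the generic fiber and $\nu:X_v\to\frakX_{\et}$ for the projection. A closed interval $I$ with rational endpoints determines a sheaf of Robba rings $\Ct^I$ on $X_v$ and a base change $\wtx^I$ of $\wtx$ to $\Ct^I(Z)$. Let $\LS^\dagger(X,\Ct^I)$ and $\MIC^\dagger(\wtx^I)$ be the categories of small local systems and of small flat connections (Definition \ref{dfn:small}).

\begin{thm}[Theorem \ref{thm:main}; {\cite[Theorem 1.1]{CLWYZ}}]\label{thm:intro}
Suppose that $I\subset(\frac1{p-1},p)$. There is an equivalence
\[\calD^I:\LS^\dagger(X,\Ct^I)\xrightarrow{\ \sim\ }\MIC^\dagger(\wtx^I)\]
preserving ranks, tensor products and duals. If $(\calD,\nabla)=\calD^I(\bM)$, there are natural quasi-isomorphisms
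\[\rR\nu_*\bM\simeq\DR(\calD,\nabla),\qquad \rR\Gamma(X_v,\bM)\simeq\rR\Gamma(\frakX_{\et},\DR(\calD,\nabla)).\]
\end{thm}

Theorem \ref{thm:main} also contains the finer assertions of \cite[\S9.2]{CLWYZ} about $\calD^I$: both functors are computed by a period sheaf $\calO\Ct^{I,\dagger}$, the corresponding higher cohomology vanishes, and the equivalence commutes with pull-back.

\subsection{The simplifications}

The proof in \cite{CLWYZ} first builds $\calO\Ct^{I,\dagger}$ by exactification, blowing up and rational localization. It then descends small representations of $\Gamma\cong\bZ_p^d$ from a perfectoid tower by successive approximation of cocycles. Finally it computes two kinds of cohomology with coefficients, one for each direction of the correspondence. We change each of these steps.

\subsubsection*{The period sheaf}
We take the ring of overconvergent series in $V_i=(T_i/[T_i^\flat]-1)/\xi$ as the local definition, where $T_1,\dots,T_d$ are coordinates and $\xi$ generates $\Ker\theta$. The transition maps are unique, so one lemma gives both gluing and functoriality (Lemma \ref{lem:glue}).

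\subsubsection*{An idempotent in place of decompletion}
Let $\gamma_1,\dots,\gamma_d$ be the generators of $\Gamma$ and put $u=[\epsilon^{1/p}]-1$. On a small representation over the perfectoid tower, and for a suitable constant $c$, the limit
\[\lim_{k\to\infty}\ \prod_{i=1}^d\Big(1+\frac{\gamma_i-1}{cu}\Big)^{-p^k}\]
exists and is an idempotent. On its image the operators $(\gamma_i-1)/u$ are small (Lemma \ref{lem:projector}). This is all we need. We never have to know that the image is a module over the decompleted ring, and no estimate on group cohomology enters its construction.

\subsubsection*{One recursion for both directions}
Horizontal sections of a connection and invariant vectors of a representation solve the same equation, for the values $1$ and $[\epsilon]$ of a parameter. Lemma \ref{lem:solve} writes down a fundamental solution matrix. After tensoring with the period sheaf, every small object therefore becomes locally trivial, and the statements with coefficients reduce to the case of trivial coefficients. The same matrix carries smallness from each side to the other.

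\subsection{Comparison with previous works}

\begin{itemize}
\item The theorem, the notions of smallness and the period sheaf are due to \cite{CLWYZ}. The proof there uses the inequality $|\xi|<p^{-1/(p-1)}$ (see its \S4.3 and \S7.3), which becomes an equality for $p=2$. Ours needs no logarithmic change of variables and covers that case. We also allow pull-back along morphisms that are not smooth. The $\bB_{\mathrm{dR}}^+$-version, the Frobenius structures and the applications in \cite{CLWYZ} are not treated here.

\item Comparing two objects after extension to a period ring is Fontaine's formalism, in the form used in \cite{AGT,Sch}. Lemma \ref{lem:trace} is the usual input of Tate's normalized traces \cite{Tat}, in the form familiar from \cite[\S9]{BMS} and \cite[\S3]{CK}.

\item The closest relatives of Lemma \ref{lem:projector} are the descent theorems in \cite{BC}, \cite[Appendix A]{DLLZ} and \cite[\S1]{MT}. Morrow and Tsuji \cite{MT} also interpret small representations as $q$-connections; see \cite{DDY} for the logarithmic case. Obtaining an idempotent as a limit of powers of an operator is the device behind Hida's ordinary projector \cite{Hid}.

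\item The series in \S\ref{sec:series} are twisted Taylor expansions, as in Di Vizio \cite{DV}. The use of such solutions as a bridge between differential and $q$-difference equations is the idea of Pulita's $p$-adic confluence \cite{Pul}; see also \cite{LSQ}.

\item Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze outline in \cite[Remark 6.7.11]{ALRS} how to view a variant of the correspondence as a pull-back along a morphism of Gelfand stacks. Their general theory goes far beyond small objects, and rests on decompletion by locally analytic vectors.
\end{itemize}

\subsection{Organization of the paper}

In \S\ref{sec:setup} we fix the geometric setting and describe the perfectoid tower of a chart. In \S\ref{sec:series} we prove two lemmas on power series. The period sheaf is constructed, and its cohomology computed, in \S\ref{sec:period}. We prove the local correspondence in \S\ref{sec:local} and deduce the main theorem in \S\ref{sec:global}.

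\section{Robba rings, liftings, and the perfectoid tower}\label{sec:setup}

From now on $p$ is any prime, and $I=[r,s]\subset(\frac1{p-1},p)$ has rational endpoints, as in \cite{CLWYZ}. We abbreviate $\Ct^I$ to $\bB$. This section sets up notation and proves the estimates needed later.

\subsection{The sheaf $\bB$}

Choose $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ and $\varpi=(p,p^{1/p},\dots)$ in $C^\flat$, with a compatible system of rational powers $\varpi^a$, and put $p^a=(\varpi^a)^\sharp$. Set
\[q=[\epsilon],\qquad\mu=q-1,\qquad u=[\epsilon^{1/p}]-1,\qquad\xi=\mu/u,\qquad\omega=p^{-1/(p-1)}.\]
Recall that $|k!|\ge\omega^{k-1}$ for $k\ge1$.

Let $U=\Spa(S,S^+)$ be affinoid perfectoid over $C$, and let $|\cdot|_\flat$ be the spectral norm on $S^\flat$, with $|\varpi|_\flat=p^{-1}$. The element $\xi$ generates the kernel of $\theta:\Ainf(U)=W(S^{\flat+})\to S^+$. The ring $\bB(U)$ is the completion of $\Ainf(U)[\frac1{p[\varpi]}]$ for the submultiplicative norm
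\[\Big|\sum_k[x_k]p^k\Big|=\sup_{h\in I}\ \sup_k\ |x_k|_\flat^h\,p^{-k}.\]
It is also the ring of functions on the rational subset $\{|p|^s\le|[\varpi]|\le|p|^r\ne0\}$ of $\Spa\Ainf(U)$; see \cite[\S5]{KL}. Put $B=\bB(Z)$, and let $B^+$ be its ring of integral elements. For a profinite set $\Sigma$, the definition identifies $\bB(U\times\underline\Sigma)$ with the continuous functions $\Sigma\to\bB(U)$. We quote two standard facts.
\begin{enumerate}
\item[(F1)] $\bB$ is a $v$-sheaf containing $\Ainf$ as a subsheaf, and its augmented \v Cech complex for a $v$-cover of affinoid perfectoid spaces is exact. A locally finite free $\bB$-module on $U_v$ is the base change of its module of sections over $U$. See \cite[proof of Proposition II.2.1]{FS} and \cite[Proposition 19.5.3]{SW}.
\item[(F2)] $\xi$ is a non-zero-divisor in $\bB(U)$. See \cite[Proposition 11.3.1]{SW}.
\end{enumerate}
Norms on Banach $B$-modules satisfy $|bx|\le|b||x|$. Vectors and matrices carry the supremum norm, and $\|\cdot\|$ is the operator norm.

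\begin{lem}\label{lem:constants}
The element $u$ is a unit of $B$, and
\[|u|<1,\qquad|\xi|\le\omega,\qquad|2\xi|<\omega,\qquad|\mu|<\omega.\]
For $k\ge1$, the element $[k]_q=1+q+\dots+q^{k-1}$ satisfies $|[k]_q/k-1|<1$.
\end{lem}

\begin{proof}
Consider an element of $W(\calO_C^\flat)$ whose reduction $x$ modulo $p$ has $0<|x|_\flat<1$. Its norm is at most $\max(|x|_\flat^r,p^{-1})$. It is a unit of $B$ if $|p/[x]|<1$, that is, if $|x|_\flat^s>p^{-1}$. The reductions of $u$ and $\xi$ have norms $\omega$ and $p^{-1}$. Hence $|u|<1$ and $|\xi|\le\omega$, strictly if $p$ is odd, which gives the four inequalities. In $u=\varphi^{-1}(u)\varphi^{-1}(\xi)$ both factors have reductions of norm at least $p^{-1/p}$, so they are units because $s<p$. Finally, $[k]_q/k=\sum_{j\ge1}\binom{k-1}{j-1}\mu^{j-1}/j$ and $|j|\ge\omega^{j-1}$.
\end{proof}

\subsection{Liftings and framed affines}

All log structures are integral. We give $A^+$ and $\Ainf(Z)$ the log structures associated with $A^\times\cap A^+$ and with the Teichm\"uller lifts of $A^{\flat\times}\cap A^{\flat+}$. For $0\le m\le d$ and $a\in\bQ_{\ge0}$, consider the $(p,\xi)$-complete algebra
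\[P=\Ainf(Z)\langle T_0,\dots,T_m,T_{m+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_m-[\varpi^a]).\]
Its log structure is obtained from that of the base by adjoining $T_0,\dots,T_m$ subject to the displayed relation. A $p$-adic log formal scheme $\frakX$ over $A^+$ is \emph{semi-stable} if \'etale locally it has a \emph{chart}, that is, a strict \'etale map to some $\Spf(P/\xi)$. A \emph{lifting} $\wtx$ is a compatible system of flat log liftings over the rings $\Ainf(Z)/\xi^k$, with strict transition maps. We fix $\frakX$ and $\wtx$.

An affine $\frakY\in\frakX_{\et}$ has an induced lifting $\wty=\Spf\wtr$. Every chart of $\frakY$ lifts to a strict, $(p,\xi)$-completely \'etale map $P\to\wtr$. Indeed, the lifts of a section of the log structure form a torsor under $1+\xi\calO_{\wty}$, which is trivial on an affine. So we can lift the $T_i$, and then rescale $T_0$ to achieve $T_0\cdots T_m=[\varpi^a]$. Strictness and, by flatness, \'etaleness can be checked modulo $\xi$. We call $\frakY$, together with such a map $P\to\wtr$, a \emph{framed affine}. An affine \'etale over $\frakY$ inherits a frame.

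The structure sheaf $\calO$ of $\wtx^I$ is the sheaf on $\frakX_{\et}$ associated with
\[\frakY\longmapsto R:=(\wtr\widehat\otimes_{\Ainf(Z)}B^+)[1/p].\]
Put $\Omega^k=\calO\otimes_{\calO_{\wtx}}\Omega^{k,\log}_{\wtx}\{-k\}$, where $\{-k\}$ is the twist by $\xi^{-k}\Ainf(Z)$. On a framed affine, $\Omega^1$ has the basis $\eta_i=\xi^{-1}\dlog T_i$ for $1\le i\le d$. If $\partial_1,\dots,\partial_d$ are the derivations dual to $\dlog T_1,\dots,\dlog T_d$, the differential $\nabla:\calO\to\Omega^1$ is $\sum_i\xi\partial_i\otimes\eta_i$.

By \'etaleness, there is a unique map of $\Ainf(Z)$-algebras
\[\tau=\sum_{k\in\bN^d}\tau_k\,y^k:\ \wtr\longrightarrow\wtr[[y_1,\dots,y_d]]\]
with $\tau_0=\mathrm{id}$, $\tau(T_i)=(1+y_i)T_i$ for $i\ge1$, and $\tau(T_0)=T_0\prod_{i=1}^m(1+y_i)^{-1}$. It satisfies
\begin{equation}\label{equ:tau}
(1+y_i)\frac{\partial}{\partial y_i}\circ\tau=\tau\circ\partial_i,
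\end{equation}
since both sides are derivations along $\tau$ that agree on $P$. In particular, the coefficient of $y_i$ in $\tau$ is $\partial_i$, and twice the coefficient of $y_i^2$ is $\partial_i^2-\partial_i$.

\subsection{The perfectoid tower}

Fix a framed affine $\frakY$ with generic fiber $Y$. Let $P_\infty$ be obtained from $P$ by adjoining all $p$-power roots of the $T_i$, with $(T_0\cdots T_m)^{1/p^k}=[\varpi^{a/p^k}]$, and completing. It is topologically free over $\Ainf(Z)$ on the monomials $T^\alpha$ with $\alpha\in\bZ[1/p]^{d+1}$ and $\min(\alpha_0,\dots,\alpha_m)=0$. Define the \emph{weight} of $T^\alpha$ to be
\[w=(\alpha_1-\alpha_0,\dots,\alpha_m-\alpha_0,\alpha_{m+1},\dots,\alpha_d)\in\bZ[1/p]^d.\]
Weights add under multiplication, and $P$ is spanned by the monomials of integral weight. Grouping the monomials by their weights modulo $\bZ^d$ thus gives a decomposition of $\wtr$-modules
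\begin{equation}\label{equ:decomposition}
\wtr_\infty:=\wtr\widehat\otimes_PP_\infty=\widehat{\bigoplus_\chi}\ \wtr_\chi,\qquad\chi\in(\bZ[1/p]\cap[0,1))^d,\qquad\wtr_0=\wtr.
\end{equation}

The ring $\wtr_\infty$ is completely flat over $\Ainf(Z)$ and $\wtr_\infty/p$ is perfect. So $\wtr_\infty=W(\wtr_\infty/p)$, with $T_i=[T_i^\flat]$, and the generic fiber $Y_\infty$ of $\Spf(\wtr_\infty/\xi)$ is affinoid perfectoid. Its tilt has $\wtr_\infty/p$ as a perfect ring of definition. The map $Y_\infty\to Y$ is the usual pro-\'etale torsor under $\Gamma=\bigoplus_{i=1}^d\bZ_p\gamma_i$, where $\gamma_i$ multiplies a monomial of weight $w$ by $[\epsilon^{w_i}]$. Since rational localization commutes with base change,
\[R_\infty:=\bB(Y_\infty)=(\wtr_\infty\widehat\otimes_{\Ainf(Z)}B^+)[1/p].\]
By \eqref{equ:decomposition}, $R$ is a direct summand of $R_\infty$. We give it the induced norm.

\begin{lem}\label{lem:contract}
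Let $U$ be affinoid perfectoid over $Z$. Any $\Ainf(Z)$-linear map $\wtr_\infty\to\Ainf(U)$ extends uniquely to a $B$-linear map $R_\infty\to\bB(U)$ of norm at most $1$. The same holds with $\wtr$ and $R$ in place of $\wtr_\infty$ and $R_\infty$. In particular, the norm of $R$ does not depend on the frame.
\end{lem}

\begin{proof}
Let $x=\sum_k[x_k]p^k\in\wtr_\infty[\frac1{p[\varpi]}]$ and $\kappa>|x|$. Elements of $\Ainf(U)$ have norm at most $1$, so it suffices to write $x$ as a finite sum of terms $p^k[\varpi^h]x'$ with $x'\in\wtr_\infty$ and $|p^k[\varpi^h]|\le\kappa$. A sufficiently remote tail of the series is one such term. For each remaining $x_k\ne0$, take $h\in\bQ$ with $|\varpi^h|_\flat$ slightly larger than $|x_k|_\flat$. Then $x_k/\varpi^h$ is topologically nilpotent and hence lies in the open perfect subring $\wtr_\infty/p$. For $\wtr$, compose with the projection $\wtr_\infty\to\wtr$.
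\end{proof}

\begin{lem}\label{lem:trace}
Put $N_i=(\gamma_i-1)/u$, a $B$-linear operator on $R_\infty$.
\begin{enumerate}
\item The ring $R$ is stable under $\Gamma$. On $R$ we have
\[\|\partial_i\|\le1,\qquad\|\partial_i^2-\partial_i\|\le|2|,\qquad\|N_i-\xi\partial_i\|<\omega.\]
\item There are commuting $\Gamma$-equivariant $B$-linear idempotents $\pi_1,\dots,\pi_d$ on $R_\infty$, of norm at most $1$, whose product $\pi$ has image $R$. On $\Ima\pi_i$ we have $\|N_i\|\le\omega$. On $\Ker\pi_i$ the operator $N_i$ has an inverse of norm at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
For item (1): The restriction of $\gamma_i$ to $\wtr$ is $\tau$ evaluated at $y_i=\mu$ and $y_j=0$ for $j\ne i$, because the two maps agree on $P$ and modulo $\xi$. Thus $\gamma_i\equiv1+\mu\partial_i\pmod{\mu^2}$ on $\wtr$. We have seen that $\partial_i^2-\partial_i$ is divisible by $2$. Now apply Lemma \ref{lem:contract}.

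For item (2): Let $\pi_i$ be the projection onto the summands of \eqref{equ:decomposition} with $\chi_i=0$. As $p,\mu$ is a regular sequence generating an ideal of definition of $\wtr_\infty$, the element $\mu$ is a non-zero-divisor and generates a closed ideal. The $\wtr$-module $\wtr_\chi$ is topologically generated by monomials of weight congruent to $\chi$, and $\gamma_i\equiv1\pmod\mu$ on $\wtr$. Hence
\[\gamma_i=[\epsilon^{\chi_i}]+\mu E\quad\text{on }\wtr_\chi\]
for an $\Ainf(Z)$-linear endomorphism $E$. If $\chi_i=0$, then $N_i=\xi E$. If $\chi_i\ne0$, then $\epsilon^{1/p}$ is a $\bZ_p$-power of $\epsilon^{\chi_i}$, so $u=v([\epsilon^{\chi_i}]-1)$ with $v\in W(\calO_C^\flat)$. In that case
\[\gamma_i-1=([\epsilon^{\chi_i}]-1)(1+\xi vE),\]
and the endomorphism $v(1+\xi vE)^{-1}$ of $\wtr_\chi$, composed with $\gamma_i-1$ in either order, gives $u$. Take completed direct sums over $\chi$ and apply Lemma \ref{lem:contract}.
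\end{proof}

\section{Differential and difference equations on a polydisc}\label{sec:series}

This section contains the two computations with power series on which the proof rests. Each of them will be used twice.

Let $M$ be a Banach $B$-module and $V=(V_1,\dots,V_d)$. For $1\le\lambda<|\xi|^{-1}$, let $M\zV_\lambda$ be the module of series $\sum_kx_kV^k$ with $|x_k|\lambda^{|k|}\to0$, with norm $|\cdot|_\lambda=\sup_k|x_k|\lambda^{|k|}$. Here $|k|=k_1+\dots+k_d$ for a multi-index $k$. Put $M\zV^\dagger=\bigcup_{\lambda>1}M\zV_\lambda$. Bounded maps between Banach modules act on series through the coefficients. If $M$ is a Banach algebra, a matrix $K$ over $M\zV^\dagger$ with $|K-1|_1<1$ is invertible, because $|K-1|_\lambda<1$ for $\lambda$ close to $1$.

Put $z_i=1+\xi V_i$, a unit of $B\zV_\lambda$. Let $\sigma_i$ be the isometric substitution $V_i\mapsto qV_i+u$, which sends $z_i$ to $qz_i$. Define
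\[\Theta_i=z_i\frac{\partial}{\partial V_i},\qquad\Delta_i=\frac{\sigma_i-1}u.\]
To treat these together, let $(Q,\delta_i)$ denote either $(1,\Theta_i)$ or $(q,\Delta_i)$. Put $[j]=1+Q+\dots+Q^{j-1}$. By Lemma \ref{lem:constants}, $[j]$ is a unit for $j\ge1$, and $|[j]^{-1}|\le|j|^{-1}\le j$. Consider the polynomials
\[b_k=\prod_{i=1}^d\ \prod_{j=0}^{k_i-1}\frac{z_i-Q^j}\xi\qquad(k\in\bN^d).\]
Each factor is $V_i$ or $V_i-u[j]$. So the change of basis between $(V^k)$ and $(b_k)$ is unitriangular over $\Ainf(Z)$. It follows that the elements of $M\zV_\lambda$ are uniquely the sums $\sum_kx_kb_k$ with $|x_k|\lambda^{|k|}\to0$, and that the norm is again $\sup_k|x_k|\lambda^{|k|}$. Writing $1_i$ for the $i$-th unit vector, we have
\begin{equation}\label{equ:shift}
\delta_ib_k=[k_i]\,z_i\,b_{k-1_i}=\xi[k_i]\,b_k+Q^{k_i-1}[k_i]\,b_{k-1_i},
\end{equation}
where all terms are zero if $k_i=0$. For $Q=q$, the first equality follows from the identity $q^{k-1}(qz-1)-(z-q^{k-1})=(q^k-1)z$. In particular $\|\delta_i\|\le\lambda^{-1}$ on $M\zV_\lambda$.

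\begin{lem}[Poincar\'e lemma]\label{lem:poincare}
The inclusion of $M$ into the Koszul complex $\Kos(M\zV^\dagger;\delta_1,\dots,\delta_d)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
By \eqref{equ:shift}, $z_d^{-1}\delta_d$ sends $b_k$ to $[k_d]b_{k-1_d}$. Its kernel is therefore $M\langle V_1,\dots,V_{d-1}\rangle^\dagger$. It is surjective: if $\sum_kx_kb_k\in M\zV_\lambda$, then its preimage $\sum_k[k_d+1]^{-1}x_kb_{k+1_d}$ lies in $M\zV_{\lambda'}$ for $1<\lambda'<\lambda$. Conclude by induction on $d$.
\end{proof}

\begin{lem}[Fundamental solution]\label{lem:solve}
Let $R$ be attached to a framed affine. Let $L_1,\dots,L_d$ be commuting $B$-linear operators on $R^n$ of the form $L_i=\pm\xi\partial_i+E_i$ with $\|E_i\|<\omega$. Then there is $H\in\Mat_n(R\zV^\dagger)$ with
\[|H-1|_1<\omega\qquad\text{and}\qquad\delta_iH=L_iH\quad(1\le i\le d),\]
where $L_i$ acts on the coefficients of each column.
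\end{lem}

\begin{proof}
Put $L_{i,j}=L_i-\xi[j]$. By \eqref{equ:shift}, a series $\sum_kx_kb_k$ solves the equations if and only if
\[Q^{k_i}[k_i+1]\,x_{k+1_i}=L_{i,k_i}x_k\qquad\text{for all $i$ and $k$.}\]
This recursion is solved by
\[x_k=\Big(\prod_{i=1}^d\ \prod_{j=0}^{k_i-1}\frac{L_{i,j}}{Q^j[j+1]}\Big)x_0.\]
The columns of $H$ will be the series obtained as $x_0$ runs through the standard basis of $R^n$.

For $k\ne0$, the inverse of the denominator has norm at most $|k_1!\cdots k_d!|^{-1}\le\omega^{1-|k|}$. Since $[j]\equiv j\pmod\mu$, there is $\varepsilon<\omega$ with $\|L_{i,j}-\xi(\pm\partial_i-j)\|\le\varepsilon$ for all $i,j$. The product $(\pm\partial_i-j)(\pm\partial_i-j-1)$ is congruent to $\partial_i^2-\partial_i$ modulo $2\bZ[\partial_i]$. Lemmas \ref{lem:constants} and \ref{lem:trace}(1) therefore give
\[\|L_{i,j}\|\le\omega,\qquad\|L_{i,j}L_{i,j+1}\|\le\omega\max(|2\xi|,\varepsilon)<\omega^2.\]
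Grouping the factors in consecutive pairs, we see that $|x_k|$ decays geometrically with $|k|$. So the series is overconvergent. Moreover $\partial_ix_0=0$, so $|L_{i,0}x_0|\le\varepsilon$. Applying a factor $L_{i,0}$ first, we get $|x_k|\le\varepsilon$ for every $k\ne0$. Thus $|H-1|_1\le\varepsilon$.
\end{proof}

\section{The period sheaf with connection}\label{sec:period}

In this section we construct the period sheaf $\calO\Ct^{I,\dagger}$, abbreviated to $\OB$. We then compute its de Rham cohomology and its direct image under $\nu$.

\subsection{Construction}

Let $\frakY$ be a framed affine. On affinoid perfectoid spaces $U$ over $Y_\infty$, consider the presheaf
\[\bB\zV^\dagger:\ U\longmapsto\bB(U)\zV^\dagger.\]
The augmented \v Cech complexes of $\bB$ are exact complexes of $\bQ_p$-Banach spaces, by (F1). By the open mapping theorem, in each degree every cocycle has a primitive whose norm is larger by at most a fixed factor. So these complexes remain exact after applying $\zV_\lambda$, and after taking the union over $\lambda$. Hence $\bB\zV^\dagger$ is a sheaf, with no higher cohomology on affinoid perfectoid spaces.

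Substitute $y_i=\xi V_i$ in $\tau$. Lemma \ref{lem:contract}, applied to the $\tau_k$, gives a map of $B$-algebras
\begin{equation}\label{equ:structure map}
\tau:R\to R\zV_\lambda\subset R_\infty\zV_\lambda,\qquad\tau(T_i)=[T_i^\flat]z_i,\qquad|\tau(x)-x|_\lambda\le\lambda|\xi||x|.
\end{equation}
These maps, for all affines \'etale over $\frakY$, make $\bB\zV^\dagger$ a $\nu^{-1}\calO$-algebra. By \eqref{equ:tau} we have $\Theta_i\circ\tau=\tau\circ\xi\partial_i$. So $\nabla=\sum_i\Theta_i\otimes\eta_i$ is a flat $\bB$-linear connection on $\bB\zV^\dagger$ extending that of $\calO$.

\begin{lem}\label{lem:glue}
Let $\frakY,\frakY'$ be framed affines, possibly of different semi-stable formal schemes. Let $f:\wty\to\wty'$ be a morphism of log formal schemes over $\Ainf(Z)$, not required to respect the frames. Let $U=\Spa(S,S^+)$ be affinoid perfectoid over $Y_\infty\times_{Y'}Y'_\infty$. There is a unique map of $\bB(U)$-algebras
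\[\Phi:\bB(U)\langle V'\rangle^\dagger\to\bB(U)\zV^\dagger\]
that is continuous for $|\cdot|_1$ and satisfies $\Phi\circ\tau'=\tau\circ f^*$. It respects the connections.
\end{lem}

\begin{proof}
Each $[T_j'^\flat]$ is a unit of $\bB(U)$, and we must have
\begin{equation}\label{equ:transition}
\Phi(1+\xi V_j')=g_j:=\tau(f^*T_j')/[T_j'^\flat].
\end{equation}
Uniqueness follows from (F2) and the density of polynomials.

For existence, put $\Lambda=\Ainf(U)[[y_1,\dots,y_d]]$ and $J=(\xi,y_1,\dots,y_d)$, so that $\Lambda/J=S^+$. We claim that the series $g_j\in\bB(U)[[y]]$ lies in $1+J$. This condition on its coefficients is local on $U$. As $f$ respects log structures, we may therefore localize on $\frakY$ and assume that
\[f^*T_j'=v\,[c]\,T_0^{n_0}\cdots T_m^{n_m},\qquad v\in\wtr^\times,\quad c\in A^{\flat\times}\cap A^{\flat+}.\]
Then $g_j$ is the product of $\tau(v)$, a Laurent monomial in the $1+y_i$, and $[b]$ for some $b\in S^{\flat\times}$. The two maps $U\to Y'$ agree, so $b^\sharp\theta(v)=1$. Hence $b$ is a unit of $S^{\flat+}$, and $g_j\in1+J$ as claimed.

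The substitution $y_j'\mapsto g_j-1$ now defines a map $\Phi:\Ainf(U)[[y']]\to\Lambda$. The maps $\Phi\tau'$ and $\tau f^*$ from $\wtr'$ to $\Lambda$ agree modulo $J$ and on the $T_j'$ with $j\ge1$. They agree on $T_0'$ as well, since $T_0'\cdots T_{m'}'=[\varpi^{a'}]$ is a non-zero-divisor in $\Lambda$. By \'etaleness they are equal.

Setting $y_i=\xi V_i$ maps $\Lambda$ into the unit ball of $\bB(U)\zV_\lambda$, continuously for the $J$-adic topology. As $g_j-1\in J$, we have $g_j-1=\xi h_j$ with $|h_j|_\lambda\le\lambda$. So $V_j'\mapsto h_j$ extends $\Phi$ to maps $\bB(U)\langle V'\rangle_\lambda\to\bB(U)\zV_\lambda$ of norm at most $1$, for all $1\le\lambda<|\xi|^{-1}$. The equality $\Phi\tau'=\tau f^*$ extends to $R'$ by continuity.

Finally, $\nabla\circ\Phi$ and $(\Phi\otimes f^*)\circ\nabla'$ are continuous $\bB(U)$-linear derivations along $\Phi$. They agree on $\tau'(T_j')$, hence on $V_j'$ by (F2), and hence everywhere.
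\end{proof}

\begin{construction}\label{construction:OB}
The towers $Y_\infty$ of the framed affines of $\frakX$ cover $X$. Given two framed affines, each affine open of $\frakY\times_\frakX\frakY'$ carries two frames. Lemma \ref{lem:glue} with $f=\mathrm{id}$ gives a map between the two sheaves of series over $Y_\infty\times_XY'_\infty$. By uniqueness, these maps are compatible with localization, are isomorphisms, and satisfy the cocycle condition. So the sheaves $\bB\zV^\dagger$ descend to a sheaf $\OB$ on $X_v$. It is an algebra over $\bB$ and over $\nu^{-1}\calO$, with a flat connection
\[\nabla:\OB\to\OB\otimes_\calO\Omega^1.\]
Here and below we omit $\nu^{-1}$ from tensor products. By the same lemma, a morphism of liftings $f:\wtx'\to\wtx$ induces a map $f^{-1}\OB_{X}\to\OB_{X'}$ respecting these structures.
\end{construction}

\begin{rmk}
The sheaf $\calO\Ct^{I,\dagger}$ of \cite{CLWYZ} has exactly this local form, with the same structure map and connection \cite[\S4.2]{CLWYZ}. By the uniqueness in Lemma \ref{lem:glue} it is our $\OB$, so the functors below are those of \cite{CLWYZ}. This identification is not used in any proof.
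\end{rmk}

\subsection{Cohomology}

Fix a framed affine $\frakY$. The group $\Gamma$ acts on $\OB(Y_\infty)=R_\infty\zV^\dagger$ and fixes $\tau(R)$. By \eqref{equ:transition}, the element $\prod_i\gamma_i^{a_i}$ acts through its action on the coefficients and the substitutions $z_i\mapsto q^{-a_i}z_i$. This action is continuous and isometric on each $R_\infty\zV_\lambda$. With $N_i$ acting on the coefficients, we have
\begin{equation}\label{equ:action}
\frac{\gamma_i-1}u=\sigma_i^{-1}(N_i-\Delta_i).
\end{equation}
Define $\hat\tau(\sum_kx_kV^k)=\sum_k\tau(x_k)V^k$ on $R\zV_\lambda$. By \eqref{equ:structure map} we have $\|\hat\tau-1\|<1$, so $\hat\tau$ is an isometric automorphism. It satisfies
\begin{equation}\label{equ:untwist}
\gamma_i\circ\hat\tau=\hat\tau\circ\sigma_i^{-1},\qquad\Theta_i\circ\hat\tau=\hat\tau\circ(\Theta_i+\xi\partial_i).
\end{equation}

\begin{prop}\label{prop:cohomology}
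The following natural maps are quasi-isomorphisms:
\begin{enumerate}
\item $\bB\to\DR(\OB,\nabla)$;
\item $R\to\rR\Gamma(Y_v,\OB)$, for every framed affine $\frakY$.
\end{enumerate}
Consequently $\calO\simeq\rR\nu_*\OB$, and $\calO(\frakY)=R$.
\end{prop}

\begin{proof}
Item (1) is Lemma \ref{lem:poincare} for $\delta_i=\Theta_i$ and $M=\bB(U)$.

For item (2): The \v Cech nerve of $Y_\infty\to Y$ consists of the affinoid perfectoid spaces $Y_\infty\times\underline{\Gamma^k}$, on which $\OB$ is acyclic. So $\rR\Gamma(Y_v,\OB)$ is the union over $\lambda>1$ of the complexes of continuous cochains of $\Gamma$ in $R_\infty\zV_\lambda$. Continuous cohomology of $\bZ_p^d$ is computed by the Koszul complex (apply \cite[Lemma 7.3]{BMS} to the unit ball), so
\[\rR\Gamma(Y_v,\OB)\simeq\Kos(R_\infty\zV^\dagger;\gamma_1-1,\dots,\gamma_d-1).\]
Write $R_\infty=R\oplus M_1\oplus\dots\oplus M_d$ with $M_i=\pi_1\cdots\pi_{i-1}(1-\pi_i)R_\infty$. On $M_i\zV_\lambda$ we have $\|N_i^{-1}\|\le1$ and $\|\Delta_i\|\le\lambda^{-1}<1$. By \eqref{equ:action}, $\gamma_i-1$ is invertible there, so $M_i$ contributes an acyclic complex. On $R\zV^\dagger$, conjugation by $\hat\tau$ turns $\gamma_i-1$ into $-u\sigma_i^{-1}\Delta_i$. The factors $-u\sigma_i^{-1}$ are invertible, and they commute with each other and with all $\Delta_j$. So this part is isomorphic to $\Kos(R\zV^\dagger;\Delta_1,\dots,\Delta_d)$. Now apply Lemma \ref{lem:poincare} for $\delta_i=\Delta_i$.
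\end{proof}

\section{The local Riemann--Hilbert correspondence}\label{sec:local}

In this section we show that a small object of either kind becomes trivial after tensoring with $\OB$.

\subsection{Small objects and the local theorem}

A \emph{$\bB$-local system} is a locally finite free $\bB$-module on $X_v$. A \emph{flat connection} on $\wtx^I$ is a locally finite free $\calO$-module $\calD$ with a $B$-linear map $\nabla:\calD\to\calD\otimes\Omega^1$ satisfying the Leibniz rule and $\nabla^2=0$. Its de Rham complex $\calD\otimes\Omega^\bullet$ is denoted by $\DR(\calD,\nabla)$.

\begin{dfn}\label{dfn:small}
Let $\frakY$ be a framed affine.
\begin{enumerate}
\item A $\bB$-local system $\bM$ is \emph{small on $\frakY$} if $\bM(Y_\infty)$ has an $R_\infty$-basis $\underline e$ such that
\[\gamma(\underline e)=\underline e\,G_\gamma,\qquad\sup_{\gamma\in\Gamma}|u^{-1}(G_\gamma-1)|<\omega.\]
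\item A flat connection $\calD$ is \emph{small on $\frakY$} if $\calD|_\frakY$ has a basis $\underline e$ such that
\[\nabla(\underline e)=\sum_i\underline e\,F_i\otimes\eta_i,\qquad F_i\in\Mat_n(R),\quad|F_i|<\omega.\]
\end{enumerate}
An object is \emph{small} if it is small on each member of some \'etale covering of $\frakX$ by framed affines. The small objects form full subcategories $\LS^\dagger(X,\bB)$ and $\MIC^\dagger(\wtx^I)$.
\end{dfn}

\begin{rmk}\label{rmk:small}
(1) These are the conditions of \cite[\S6.2, \S7.1, \S9.1]{CLWYZ}. The lattice appearing there is the one spanned by $\underline e$. The basis of $\Omega^1$ used there is $(\mu/t)\eta_i$ with $t=\log q$. This makes no difference, because $|\mu|<\omega$ implies $|t/\mu-1|<1$.

(2) In Definition \ref{dfn:small}(1) it is enough to test $\gamma_1,\dots,\gamma_d$. This follows from the relation $G_{\gamma\gamma'}=G_\gamma\,\gamma(G_{\gamma'})$ and the density of $\bN^d$ in $\Gamma$.

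(3) Smallness of a connection is preserved by pull-back along any log morphism between liftings of framed affines. Indeed, the map on rings does not increase norms, by Lemma \ref{lem:contract}, and the map on logarithmic differentials has a matrix over $\wtr$. In particular the condition does not depend on the frame. It follows that $\MIC^\dagger(\wtx^I)$ is closed under tensor products and duals.
\end{rmk}

\begin{thm}\label{thm:local}
Suppose that $\frakX=\frakY$ is a framed affine.
\begin{enumerate}
\item Let $\calD$ be a flat connection of rank $n$ that is small on $\frakY$. Then $\bM=(\calD\otimes_\calO\OB)^{\nabla=0}$ is a local system of rank $n$ that is small on $\frakY$.
\item Let $\bM$ be a local system of rank $n$ that is small on $\frakY$. Then $\calD=\nu_*(\bM\otimes_\bB\OB)$, with the map induced by $\mathrm{id}\otimes\nabla$, is a flat connection of rank $n$ that is small on $\frakY$.
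\end{enumerate}
In both cases the natural map gives a horizontal isomorphism $\bM\otimes_\bB\OB\cong\calD\otimes_\calO\OB$.
\end{thm}

\subsection{From connections to local systems}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}(1)}]
Take $\underline e$ and $F_i$ as in Definition \ref{dfn:small}. The operators $L_i=-(\xi\partial_i+F_i)$ on $R^n$ commute, by flatness. Let $H$ be given by Lemma \ref{lem:solve} for $\delta_i=\Theta_i$, and put $K=\hat\tau(H)$. Then $|K-1|_1<\omega$, and \eqref{equ:untwist} gives
\[\Theta_iK+\tau(F_i)K=0.\]
So $\underline eK$ is a horizontal basis of $\calD\otimes\OB$ over $Y_\infty$. By Proposition \ref{prop:cohomology}(1), it is a $\bB$-basis of $\bM$ over $Y_\infty$. Thus $\bM$ is a local system of rank $n$, and $\bM\otimes\OB\to\calD\otimes\OB$ is an isomorphism.

Since $\Gamma$ fixes $\underline e$, the matrix of $\gamma_i$ in the basis $\underline eK$ is $G_{\gamma_i}=K^{-1}\gamma_i(K)$. By \eqref{equ:untwist},
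\[u^{-1}(G_{\gamma_i}-1)=-K^{-1}\cdot\hat\tau\sigma_i^{-1}\Delta_i(H-1).\]
This has norm at most $|H-1|_1<\omega$, so $\bM$ is small on $\frakY$.
\end{proof}

\subsection{From local systems to connections}

Let $\bM$ be small on $\frakY$. Use the basis $\underline e$ to identify $\bM(Y_\infty)$ with $R_\infty^n$, and let $N_i$, $\pi_i$ and $\pi$ act on the coordinates. The operator $(\gamma_i-1)/u$ of the representation $\bM(Y_\infty)$ is then
\[N_i'=N_i+E_i,\qquad E_i=u^{-1}(G_{\gamma_i}-1)\circ(1+uN_i),\qquad\|E_i\|<\omega.\]
The $N_i'$ commute with each other. They are too large on $R_\infty^n$ for the series of Lemma \ref{lem:solve} to converge, so we cut out a subspace on which they are small.

\begin{lem}\label{lem:projector}
There are a $B$-linear map $\iota:R^n\to R_\infty^n$ and commuting $B$-linear operators $L_1,\dots,L_d$ on $R^n$ such that
\[\|\iota-1\|<1,\qquad N_i'\circ\iota=\iota\circ L_i,\qquad\|L_i-\xi\partial_i\|<\omega.\]
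Here $1$ denotes the inclusion.
\end{lem}

\begin{proof}
For operators of norm at most $1$, write $a\equiv b$ if $\|a-b\|<1$. Choose $c=[\varpi^h]$ with $h\in\bQ_{>0}$ so small that $\omega|c^{-1}|<1$. Note that $|c|<1$. By Lemma \ref{lem:trace}(2), $c^{-1}N_i$ has norm less than $1$ on $\Ima\pi_i$, and has an inverse of norm less than $1$ on $\Ker\pi_i$. Hence $1+c^{-1}N_i$ is invertible and $(1+c^{-1}N_i)^{-1}\equiv\pi_i$. As $\|c^{-1}E_i\|<1$, the same is true of $1+c^{-1}N_i'$. Therefore
\[\Pi:=\prod_{i=1}^d(1+c^{-1}N_i')^{-1}\equiv\pi,\]
and $\Pi$ commutes with every $N_i'$.

For commuting operators $a\equiv b$, the binomial formula gives
\[\|a^p-b^p\|\le\|a-b\|\max(\|a-b\|^{p-1},p^{-1}),\]
so that $a^{p^k}-b^{p^k}\to0$. Since $\pi$ is idempotent, this applies to the pairs $\Pi^p\equiv\Pi$ and $\Pi^2\equiv\Pi$. The first shows that
\[\Pi_\infty=\lim_{k\to\infty}\Pi^{p^k}\]
exists, and the second that it is idempotent. It commutes with every $N_i'$, and $\Pi_\infty\equiv\pi$.

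The operators $\pi\Pi_\infty$ on $\Ima\pi=R^n$ and $\Pi_\infty\pi$ on $\Ima\Pi_\infty$ are both $\equiv1$, hence invertible. So $\pi:\Ima\Pi_\infty\to R^n$ is bijective, and its inverse $\iota=\Pi_\infty(\pi\Pi_\infty|_{R^n})^{-1}$ satisfies $\|\iota-1\|<1$. Transport the commuting operators $N_i'$ from $\Ima\Pi_\infty$ to $R^n$. Since $\pi$ commutes with $N_i$, this gives
\[L_i=\pi N_i'\iota=N_i+\pi E_i\iota.\]
The last estimate now follows from Lemma \ref{lem:trace}(1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}(2)}]
By (F1), $\underline e$ is a basis of the sheaf $\bM$ over $Y_\infty$. So $(\bM\otimes\OB)(Y_\infty)=R_\infty^n\zV^\dagger$, and $\Gamma$ acts by \eqref{equ:action} with $N_i'$ in place of $N_i$. Take $\iota$ and $L_i$ from Lemma \ref{lem:projector}, and let $H$ be given by Lemma \ref{lem:solve} for $\delta_i=\Delta_i$. Put $K=\iota(H)$, where $\iota$ is applied to the coefficients of each column. Being $B$-linear and bounded, $\iota$ commutes with $\Delta_i$ and $\Theta_i$. Thus
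\[|K-1|_1<1,\qquad(N_i'-\Delta_i)K=\iota\big((L_i-\Delta_i)H\big)=0.\]
So $\underline eK$ is a basis of $\bM\otimes\OB$ over $Y_\infty$. It is fixed by the $\gamma_i$, hence by $\Gamma$, and descends to a basis over $Y$. Since $\nu_*\OB=\calO$ by Proposition \ref{prop:cohomology}, it is an $\calO$-basis of $\calD$, and $\calD\otimes\OB\to\bM\otimes\OB$ is an isomorphism.

The connection induced on $\calD$ is flat because that of $\OB$ is. Its matrices $F_i\in\Mat_n(R)$ in the basis $\underline eK$ satisfy
\[\tau(F_i)=K^{-1}\Theta_iK=K^{-1}\cdot\iota\,\Theta_i(H-1).\]
As $\tau$ is an isometry, $|F_i|\le|H-1|_1<\omega$. So $\calD$ is small on $\frakY$.
\end{proof}

\section{The $p$-adic Riemann--Hilbert correspondence}\label{sec:global}

We return to an arbitrary semi-stable $\frakX$ with a lifting $\wtx$. The constructions in Theorem \ref{thm:local} involve no choices, so the passage to the global statement is formal.

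\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $p$ be any prime and let $I\subset(\frac1{p-1},p)$ be as in \S\ref{sec:setup}.
\begin{enumerate}
\item Let $\bM\in\LS^\dagger(X,\bB)$ have rank $n$. Then $\rR^i\nu_*(\bM\otimes_\bB\OB)=0$ for $i\ge1$, and $\calD^I(\bM):=\nu_*(\bM\otimes_\bB\OB)$ is a small flat connection of rank $n$.
\item Let $\calD\in\MIC^\dagger(\wtx^I)$ have rank $n$. Then the de Rham complex of $\calD\otimes_\calO\OB$ is exact in positive degrees, and $\bM(\calD):=(\calD\otimes_\calO\OB)^{\nabla=0}$ is a small local system of rank $n$.
\item The functors in (1) and (2) are quasi-inverse equivalences preserving tensor products and duals. For $\calD=\calD^I(\bM)$ there are natural quasi-isomorphisms
\[\rR\nu_*\bM\simeq\DR(\calD,\nabla),\qquad\rR\Gamma(X_v,\bM)\simeq\rR\Gamma(\frakX_{\et},\DR(\calD,\nabla)).\]
\item Let $f:\wtx'\to\wtx$ be a log morphism over $\Ainf(Z)$ between liftings of semi-stable formal schemes. Then $f^*$ preserves smallness on both sides, and $\calD^I(f^*\bM)\cong f^*\calD^I(\bM)$ naturally in $\bM$.
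\end{enumerate}
\end{thm}

\subsection{Proof of the main theorem}

\begin{proof}
Consider the two tensor functors
\[\alpha(\bM)=\bM\otimes_\bB\OB,\qquad\beta(\calD)=\calD\otimes_\calO\OB\]
with values in $\OB$-modules with flat connection. As $\bM$ and $\calD\otimes\Omega^k$ are locally free, Proposition \ref{prop:cohomology} gives quasi-isomorphisms
\begin{equation}\label{equ:two}
\bM\xrightarrow{\ \sim\ }\DR(\alpha(\bM)),\qquad\calD\otimes\Omega^k\xrightarrow{\ \sim\ }\rR\nu_*(\beta(\calD)\otimes\Omega^k)\quad(k\ge0).
\end{equation}
Applied to internal Hom objects, they show that $\alpha$ and $\beta$ are fully faithful.

Let $\bM$ be small. Theorem \ref{thm:local}(2), applied on a covering by framed affines, shows that $\calD^I(\bM)$ is small of the same rank and that the natural map $\beta(\calD^I(\bM))\to\alpha(\bM)$ is an isomorphism. Likewise, if $\calD$ is small, Theorem \ref{thm:local}(1) shows that $\bM(\calD)$ is small of the same rank and that $\alpha(\bM(\calD))\to\beta(\calD)$ is an isomorphism. Together with \eqref{equ:two}, this proves items (1) and (2).

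For item (3): We have just seen that $\alpha$ and $\beta$ identify the two categories of small objects with the same full subcategory. This gives the equivalence. That subcategory is closed under tensor products and duals by Remark \ref{rmk:small}(3), and $\alpha$ and $\beta$ preserve both operations. Hence so does the equivalence. If $\calD=\calD^I(\bM)$, then \eqref{equ:two} gives
\[\rR\nu_*\bM\xrightarrow{\ \sim\ }\rR\nu_*\DR(\alpha(\bM))\cong\rR\nu_*\DR(\beta(\calD))\xleftarrow{\ \sim\ }\DR(\calD,\nabla).\]
Applying $\rR\Gamma(\frakX_{\et},-)$ gives the second quasi-isomorphism.

For item (4): Extend scalars in the isomorphism $\alpha(\bM)\cong\beta(\calD)$ along the map $f^{-1}\OB_X\to\OB_{X'}$ of Construction \ref{construction:OB}. We obtain $\alpha(f^*\bM)\cong\beta(f^*\calD)$. The connection $f^*\calD$ is small by Remark \ref{rmk:small}(3). Taking horizontal sections gives $f^*\bM\cong\bM(f^*\calD)$. So $f^*\bM$ is small and corresponds to $f^*\calD$.
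\end{proof}

\end{document}
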